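\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{dfn}[lemma]{Definition}
\newenvironment{prf}[1][Proof]{\noindent{\sc #1.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\gh}{\operatorname{gh}}
\newcommand{\Lie}{\mbox{\pounds}}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\p}{\partial}

\begin{document}

\begin{center}
{\Large\sc On-Shell Gauge Symmetries of the Master Action\\[4pt]
in Local Field Theory}

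\bigskip

\parbox{.9\textwidth}{\footnotesize We determine which symmetries of the stationary surface of a local Batalin--Vilkovisky action extend to gauge symmetries. In finite dimensions, every symmetry of the induced Poisson bracket extends. In field theory, a Poisson symmetry extends if and only if it is also Hamiltonian for the restricted antisymplectic form and for the presymplectic current. None of these conditions can be omitted.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

In this paper, we describe the on-shell gauge symmetries of the Batalin--Vilkovisky (BV) formalism~\cite{BV} for local field theories. A gauge symmetry of the master action $S$ is a vector field that preserves $S$ and the antibracket~\cite{SZ,GST}. It commutes with $Q=(S,\cdot\,)$ and therefore acts on the zero locus of $Q$, the stationary surface. This surface carries the even Poisson bracket $(F,QG)$~\cite{ND,AKSZ,GST}.

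Grigoriev, Semikhatov and Tipunin~\cite{GST} proved that for a proper solution of the master equation on a \emph{finite-dimensional} supermanifold, the gauge symmetries modulo those vanishing on shell are exactly the symmetries of this bracket. They asked for a version of their results in local field theory. The sequel~\cite{GST2} extends the reduction to the Hamiltonian formalism but remains finite-dimensional, and we know of no later answer.

The finite-dimensional theorem rests on a rank condition, which says that every solution of the linearized equations is pure gauge. A theory with propagating degrees of freedom violates it. The stationary surface $Z$, now a submanifold of the jet space, is no longer Lagrangian, and its Poisson bracket is degenerate. The conclusion fails as well. For a free scalar field, the on-shell gauge symmetries have infinite codimension among the Poisson symmetries (Proposition~\ref{scalar}).

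We show that the missing information is contained in two closed 2-forms, both of which vanish in finite dimensions. One is the restriction $\omega_Z$ of the antisymplectic form. The other is the presymplectic current $\sigma$ of the original action. Our main result, Theorem~\ref{main}, is the exact sequence
\begin{equation}\label{seq}
0\to\cI_0\to\cO^c_Z\to\bS_Z\to0 .
\end{equation}
Here $\cO^c_Z$ consists of the gauge symmetries tangent to $Z$, $\cI_0$ of those vanishing on $Z$, and $\bS_Z$ of the Poisson symmetries of $Z$ that are Hamiltonian for $\omega_Z$ and $\sigma$. The theorem holds in all ghost numbers for every regular irreducible gauge theory, with an open or closed gauge algebra. In ghost number zero it holds for reducible theories too (Theorem~\ref{reducible}). In space-time dimension zero, \eqref{seq} becomes the sequence of~\cite{GST} for irreducible gauge theories.

We further show that in negative ghost number every element of $\bS_Z$ is generated by the Poisson bracket, and that in ghost number zero the remaining elements are the global symmetries of the action. We also show that interactions almost restore the finite-dimensional statement. For a self-interacting scalar field in dimension at least three, the Poisson symmetries of ghost number zero exceed the on-shell gauge symmetries by at most one dimension.

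Several ingredients are borrowed. The Koszul--Tate resolution and the expansion in ghosts are standard~\cite{BBH}, as is the identification of global symmetries with local BRST cohomology~\cite{BBH,BH}. For the presymplectic current and its relation to the action and to Noether's theorem, see~\cite{Zuck,Kh}. Sharapov~\cite{Sh} restricts the antisymplectic form and its descendants to the zero locus of $Q$ and defines on-shell Hamiltonian symmetries. His symmetries commute with $Q$ off shell from the outset, whereas our problem is to construct such a vector field from on-shell data. Part 2 of Lemma~\ref{lin} is a form of Vinogradov's two-line theorem and its extension to gauge systems~\cite{Vin,KV}.

\smallskip

Section~\ref{s2} develops the geometry of the stationary surface. Section~\ref{s3} proves the main theorem and its consequences. Section~\ref{s4} treats scalar and Yang--Mills fields and shows that the conditions defining $\bS_Z$ are independent.

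\section{Geometry of the stationary surface}\label{s2}

In this section, we introduce the structures carried by $Z$ and translate their invariance into conditions on an off-shell Hamiltonian.

\subsection{Local master actions}

Until Section~\ref{s-red}, we consider an irreducible gauge theory on $\bR^n$, $n\ge0$. The variables $\Gamma^A$ are the fields $\phi^i$, the ghosts $c^\alpha$ and the antifields $\phi^*_i$, $c^*_\alpha$, of ghost numbers $0,1,-1,-2$. The fields may have either parity, and the even ones range over an open subset of a vector space. We write $\pm$ for signs fixed by the parities. No argument depends on their values.

A local function depends on $x^\mu$ and on finitely many jets of the $\Gamma^A$, smoothly on $x^\mu$ and the jets of the even fields and polynomially on the rest. An element of the algebra $\cA$ of given ghost number is a formal series $f=\sum_{k\ge0}f_k$, where $f_k$ is a local function of degree $k$ in the ghosts. The antifield number of $f_k$ is $k-\gh f$. Ideals are understood to be closed under such sums. The ghost-free functions form a subalgebra $\cR$.

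A \emph{differential module} is a module $V$ with an action of the total derivatives $\p_\mu$. We put $\int V=V/\sum_\mu\p_\mu V$, so that $\cF=\int\cA$ is the space of local functionals. We denote vertical $p$-forms by $\Omega^p$, the vertical differential by $d$, and the horizontal one by $d_H$. An element of $\int\Omega^1$ is uniquely of the form $\int\alpha_A\,d\Gamma^A$. The components of $dF$ are the variational derivatives $\nabla_AF$. All vector fields are evolutionary.

The antisymplectic form is $\omega=\int(d\phi^*_i\,d\phi^i+dc^*_\alpha\,dc^\alpha)$. For $F\in\cF$, the field $X_F=(F,\cdot\,)$ has ghost number $\gh F+1$ and satisfies $i_{X_F}\omega=\pm dF$ and $[X_F,X_G]=X_{(F,G)}$. The master action is
$$
S=\tint\bigl(\cL(\phi)+\phi^*_iR^i_\alpha c^\alpha+\dots\bigr),\qquad (S,S)=0,
$$
where $R$ is a differential operator. Let $E_i$ be the Euler--Lagrange expressions of $\cL$ and $L$ their linearization, a self-adjoint operator. Then $Q=X_S$ is the Koszul--Tate differential $\delta$ plus terms that raise the degree in the ghosts, where
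$$
\delta\phi=\delta c=0,\qquad\delta\phi^*=\pm E,\qquad\delta c^*=\pm R^\dagger\phi^* .
$$
For $\alpha=\int(a\,d\phi+b\,d\phi^*+e\,dc^*)$ with coefficients in $\cR$, integration by parts gives
\begin{equation}\label{Lie}
\Lie_\delta\alpha=\tint\bigl((\delta a\pm Lb+Te)\,d\phi+(\delta b\pm Re)\,d\phi^*+\delta e\,dc^*\bigr),
\end{equation}
where $T$ is a differential operator with coefficients linear in $\phi^*$.

Let $J$ be the ideal generated by the $E_i$ and their total derivatives in the algebra of functions of $\phi$. Let $\Sigma$ be its zero locus and $\cC_\Sigma$ the quotient algebra. We impose the usual regularity and completeness conditions, in the form in which they are used to prove the acyclicity of $\delta$~\cite[Sec.~5]{BBH}.
\begin{itemize}
\item[(R)] After a change of coordinates by local functions, the jet space of the ghost-free variables is the product of $\Sigma$ and a vector space with homogeneous coordinates $u_a$, $v_a$. The $u_a$ have positive antifield number, and $\delta u_a=v_a$. If $n\ge1$, the fibres of $\Sigma\to\bR^n$ are connected.
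\end{itemize}
Let $I\subset\cA$ be the ideal generated by the $v_a$ and the jets of the ghosts. We also write $I$ for $I\cap\cR$. All powers $I^k$ are homogeneous in the degree in the ghosts.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The ideal $I$ is generated by $Q\cA$ and the jets of the ghosts. Moreover, $QI\subset I^2$ and $\delta I^k\subset I^{k+1}$.
\item If $f\in I$ and $df\in I\Omega^1$, then $f\in I^2$.
\item There is a linear operator $h$ on $\cR$ with $hI^k\subset I^{k-1}$ such that $f=\delta hf+h\delta f$ whenever $f\in I$ or $f$ has positive antifield number.
\end{enumerate}
\end{lemma}
\begin{prf}
The operator $Q-\delta$ takes values in the ideal of the ghosts, which gives the first claim. Next, $Q(f\,Qg)=Qf\,Qg$, and $Qc$ has ghost number $2$, so it is at least quadratic in the ghosts. Hence $QI\subset I^2$. The claim about $\delta$ follows from $\delta=\sum v_a\,\p/\p u_a$. Part 2 is Taylor's formula in $c$ and $v$. The anticommutator of $\delta$ with $\rho=\sum u_a\,\p/\p v_a$ is the Euler vector field in $(u,v)$. Thus $hf=\int_0^1(\rho f)(tu,tv)\,dt/t$ has the properties in part 3.
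\end{prf}

We use part 3 mostly through the following implications for $f\in\cR$, with $I^0=\cR$:
\begin{align}
f\in I^k,\ k\ge1,\ \ \delta f\in I^{k+2}&\ \Longrightarrow\ f\in\delta I^{k-1}+I^{k+1},\label{K1}\\
f\text{ of positive antifield number},\ \ \delta f\in I^2&\ \Longrightarrow\ f\in I.\label{K0}
\end{align}

\subsection{The linearized equations}

For a differential $\cC_\Sigma$-module $W$, let $W\{\epsilon\}$ be the module of finite sums $\sum w^{(\mu)}\p_{(\mu)}\epsilon$, where $\epsilon$ is a free variable. Direct summands of finite sums of such modules will be called \emph{induced}. Integration by parts gives $\int W\{\epsilon\}\cong W$. By the algebraic Poincar\'e lemma~\cite{BBH,KV}, the $d_H$-complex of an induced module is exact in degrees less than~$n$.

Every differential $\cC_\Sigma$-module $V$ defines a complex
\begin{equation}\label{RL}
V^{\alpha}\xrightarrow{\ R\ }V^{i}\xrightarrow{\ L\ }V^{i},
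\end{equation}
whose terms consist of columns of elements of $V$ with the indicated indices. The following lemma replaces the rank condition of the finite-dimensional theory.

\begin{lemma}\label{lin}
\begin{enumerate}
\item For $V=I^k/I^{k+1}$ with $I\subset\cR$ and $k\ge2$, the map $R$ in \eqref{RL} is injective and $\ker L=\operatorname{im}R$.
\item For any $V$, the $d_H$-cohomology of $V\otimes\Omega^1_\Sigma$ vanishes in degrees less than $n-2$. In degree $n-2$ it is the kernel of $R$ in \eqref{RL}.
\end{enumerate}
\end{lemma}
\begin{prf}
Let $C_0,C_1,C_2$ be the free differential $\cC_\Sigma$-modules on $d\phi,d\phi^*,dc^*$. Linearizing $\delta$ along $\Sigma$ gives a complex
\begin{equation}\label{res}
0\to C_2\to C_1\to C_0\to\Omega^1_\Sigma\to0 .
\end{equation}
In the coordinates of (R), its differential is $du_a\mapsto\pm dv_a$, so it is split exact over $\cC_\Sigma$. The complex \eqref{RL} is $\int(V\otimes C_\bullet)$. The modules $V\otimes C_j$ are induced and resolve $V\otimes\Omega^1_\Sigma$. This proves part 2.

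For $V=W\{\epsilon\}$, the complex \eqref{RL} is $W\otimes C_\bullet$. It is therefore exact at its first two terms for every induced module. The same holds if $V$ is the kernel of a map $P\to P'$ of induced modules. Indeed, $R$ is injective on $V\subset P$. If $Lv=0$, then $v=Rw$ with $w\in P^\alpha$. The image of $w$ in $P'$ is annihilated by $R$ and hence is zero, so $w\in V^\alpha$.

It remains to note that for $k\ge2$ the sequence of differential modules
$$
0\to I^k/I^{k+1}\xrightarrow{\ d\ }I^{k-1}\Omega^1/I^k\Omega^1\xrightarrow{\ d\ }I^{k-2}\Omega^2/I^{k-1}\Omega^2
$$
is exact. Both maps are $\sum dv_a\,\p/\p v_a$, so this is the Poincar\'e lemma for polynomials in $v$. The last two modules are induced.
\end{prf}

\subsection{A Poisson structure and two closed forms}

The \emph{stationary surface} $Z$ is the zero locus of $I$, and $\cC_Z=\cA/I$. It is given by $c=0$, $E=0$ and $R^\dagger\phi^*=0$. Thus it is the part of the zero locus of $Q$ on which the ghosts vanish, as in the treatment of BRST systems in~\cite[Sec.~3.4]{GST2}.\footnote{For $n=0$, the operator $R$ has a left inverse near $\Sigma$, and $Z$ is the whole zero locus. In field theory, the zero locus also contains ghosts that are formal Killing parameters of special backgrounds, and it can be singular there.}

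We write $F\in I^{(p)}$ if all variational derivatives of $F\in\cF$ lie in $I^{p-1}$. Then $\int I^p\subset I^{(p)}$, but the two spaces differ in general. The field $X_F$ vanishes on $Z$ if and only if $F\in I^{(2)}$.

\begin{lemma}\label{bracket}
For every $B\in\cF$, the field $X_{QB}$ preserves $I$. Its restriction
\begin{equation}\label{PB}
\{B,\cdot\,\}=(-1)^{\varepsilon(B)}X_{QB}\big|_Z
\end{equation}
depends only on the class of $B$ in $\int\cC_Z$.
\end{lemma}
\begin{prf}
By Lemma~\ref{basic}, a field $X_F$ that commutes with $Q$ preserves $I$ if and only if $X_Fc=\pm\nabla_{c^*}F$ lies in $I$. For $F=QB$, the ghost-free part of this expression is $\pm\delta\nabla_{c^*}B_0\in I$, by \eqref{Lie}. If $B\in\int I$, then $QB\in\int I^2\subset I^{(2)}$.
\end{prf}

Here $\varepsilon$ is the parity. Modulo $Q$-exact terms, $\{B,B'\}=(B,QB')$. So \eqref{PB} is the bracket of~\cite{GST}, and its skew-symmetry and Jacobi identity on $\int\cC_Z$ follow as they do there. We call the fields $\{B,\cdot\,\}$ \emph{inner}.

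The first of our two forms is $\omega_Z=\int d\phi^*_i\,d\phi^i\in\int\Omega^2_Z$. To define the second, we regard $\cL$ as a horizontal $n$-form and write
$$
d\cL=E+d_H\theta_0,\qquad E=E_i\,d\phi^i\,d^nx,\qquad\sigma=d\theta_0 .
$$
The presymplectic current $\sigma$ has horizontal degree $n-1$ and satisfies $dE=d_H\sigma$.

A \emph{symmetry of $Z$} is the restriction $\xi$ of a vector field that preserves $I$. If $\gh\xi=0$, it restricts further to $\Sigma$.

\begin{dfn}\label{SZ}
The space $\bS_Z$ is spanned by the homogeneous symmetries $\xi$ of $Z$ such that
\begin{itemize}
\item[\rm(i)] $\xi$ is Poisson, that is, $[\xi,\{B,\cdot\,\}]=\{\xi B,\cdot\,\}$ for all $B\in\int\cC_Z$;
\item[\rm(ii)] $i_\xi\omega_Z=df$ for some $f\in\int\cC_Z$;
\item[\rm(iii)] if $\gh\xi=0$, then $i_\xi\sigma=dj+d_H\kappa$ on $\Sigma$ for some forms $j$ and $\kappa$.
\end{itemize}
\end{dfn}

Let $N$ be the vector field that counts the antifield number. The form $i_\xi\omega_Z$ has weight $1-\gh\xi$ under $N$. By Cartan's formula, (ii) is therefore equivalent to $\Lie_\xi\omega_Z=0$ whenever $\gh\xi\ne1$. For $n=0$, the surface $Z$ is Lagrangian~\cite{GST} and $\sigma$ is absent, so only (i) remains.

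\subsection{Off-shell extensions of vector fields}

Each of the three conditions has a simple meaning off shell.

\begin{lemma}\label{dict}
Let $\xi$ be a homogeneous symmetry of $Z$.
\begin{enumerate}
\item Condition {\rm(ii)} holds if and only if $\xi=X_F|_Z$ for some $F\in\cF$ with $X_FI\subset I$. Any element of $I^{(2)}$ may be added to $F$.
\item For such an $F$, condition {\rm(i)} holds if and only if $QF\in I^{(3)}$.
\item For such an $F$ of ghost number $-1$, condition {\rm(iii)} holds if and only if $\delta F_0\in\int J^2$.
\end{enumerate}
\end{lemma}
\begin{prf}
1. The ``if'' part is clear. Conversely, extend $\xi$ to $X$ and $f$ to $F$. Then $i_X\omega-dF\in\int(I\Omega^1+\cA\,dI)$. Since $a\,dg=\pm d(ag)\pm g\,da$, we can change $F$ by an element of $\int I$ so that $i_X\omega-dF\in\int I\Omega^1$. Then $X=\pm X_F$ on $Z$.

2. Put $G=QF$. The field $X_G=[Q,X_F]$ takes values in $I$, because $Q$ does and $X_F$ preserves $I$. Since $Q$ differentiates the antibracket,
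\begin{equation}\label{defect}
[X_F,X_{QB}]=(-1)^{\varepsilon(\xi)}\bigl(X_{Q(F,B)}-X_{(G,B)}\bigr).
\end{equation}
Thus (i) says that $(G,B)\in I^{(2)}$ for all $B$. If $G\in I^{(3)}$, then $(G,B)\in\int I^2$, and (i) holds.

Conversely, take $B=\int\epsilon(x)\Gamma^A$ and put $g=X_G\Gamma^A\in I$. Then $(G,B)=\int\epsilon g$. Its variational derivatives are the values on $\epsilon$ of the adjoint of the linearization of $g$. If they lie in $I$ for all $\epsilon$, then this operator and its adjoint vanish on $Z$, so $dg\in I\Omega^1$. Lemma~\ref{basic} gives $g\in I^2$. Hence $G\in I^{(3)}$.

3. Let $Y$ be the vector field on the jets of $\phi$ induced by $X_F$. It preserves $J$, and $\delta F_0=\pm\int\gamma$ with $\gamma=i_YE$. Cartan's formula gives
\begin{equation}\label{Noether}
d\gamma=\Lie_YE+d_H\,i_Y\sigma,\qquad\Lie_YE\in J\Omega^1 .
\end{equation}
For $n=0$, this implies $\gamma\in J^2$, so both conditions always hold. Let $n\ge1$.

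Assume (iii). As in part 1, we can extend $j$ and $\kappa$ off shell so that $i_Y\sigma-dj-d_H\kappa\in J\Omega^1$. Then $d(\gamma+d_Hj)\in J\Omega^1$. The fibres of $\Sigma$ are connected, so $\gamma+d_Hj$ agrees on $\Sigma$ with a form that depends only on $x$. This form is $d_H$-exact, and we absorb it into $j$. Lemma~\ref{basic} then gives $\gamma+d_Hj\in J^2$.

Conversely, suppose that $\gamma+d_Hj\in J^2$. By \eqref{Noether}, $i_Y\sigma-dj$ is $d_H$-closed in the induced module $\Omega^1/J\Omega^1$. It is therefore $d_H$-exact there, which gives (iii).
\end{prf}

\section{Gauge symmetries of a local master action}\label{s3}

We now show that the approximate symmetries provided by Lemma~\ref{dict} can be made exact without changing them on $Z$.

\subsection{The algebra of on-shell gauge symmetries}

\begin{dfn}
A gauge symmetry is a field $X_F$ with $F\in\cF$ and $(S,F)=0$. Gauge symmetries span a Lie superalgebra $\cO^c$. Those preserving $I$ form a subalgebra $\cO^c_Z$, and those vanishing on $Z$ form an ideal $\cI_0$ in $\cO^c_Z$.
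\end{dfn}

The difference between $\cO^c$ and $\cO^c_Z$ is confined to one ghost number.

\begin{lemma}\label{tangent}
Every gauge symmetry of ghost number other than $-1$ lies in $\cO^c_Z$. If $R$ is injective on $\cC_\Sigma$, that is, if there are no global reducibility parameters, then $\cO^c_Z=\cO^c$.
\end{lemma}
\begin{prf}
We must check that $e=\nabla_{c^*}F_0\in I$. If $\gh F\ge-1$, then $e=0$. In general, $\delta F_0=0$ and \eqref{Lie} give $\delta e=0$ and $Re\in I$. If $\gh F\le-3$, then $e\in I$ by \eqref{K0}. If $\gh F=-2$, then $e|_\Sigma$ lies in the kernel of $R$.
\end{prf}

\begin{thm}\label{main}
For every irreducible local gauge theory that satisfies {\rm(R)}, restriction to the stationary surface is an isomorphism
$$
\cO^c_Z/\cI_0\ \cong\ \bS_Z .
$$
In particular, $\bS_Z$ is a Lie superalgebra.
\end{thm}

We first remove the ghost-free part of $QF$. This requires different arguments for $\gh F=-1$ and $\gh F\le-2$.

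\begin{lemma}\label{zero}
If $\gamma\in J^2$ and $\int\gamma\in I^{(3)}$, then $F'=\int h\gamma$ lies in $I^{(2)}$, and $\delta F'=\int\gamma$.
\end{lemma}
\begin{prf}
The last equality follows from Lemma~\ref{basic}. Write $\gamma\equiv\frac12\sum v_av_b\gamma^{ab}$ modulo $J^3$, with graded symmetric coefficients $\gamma^{ab}\in\cC_\Sigma$. Then $h\gamma\equiv\frac12\sum u_av_b\gamma^{ab}$ modulo $I^2$. Hence
$$
d(h\gamma)\equiv\tfrac12\sum\pm u_a\,dv_b\,\gamma^{ab}\bmod I\Omega^1,\qquad
d\gamma\equiv\sum\pm v_a\,dv_b\,\gamma^{ab}\bmod J^2\Omega^1 .
$$
The $dv_b$ here involve only the jets of $d\phi$, with coefficients annihilated by $\delta$. It follows that $\nabla_{\phi^*}F'\in I$ and that $\delta\nabla_\phi F'\equiv\pm\frac12\nabla_\phi\int\gamma\equiv0$ modulo $I^2$. Since $\nabla_\phi F'$ has antifield number $1$, it lies in $I$ by \eqref{K0}.
\end{prf}

\begin{lemma}\label{negative}
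Let $F\in\int\cR$ have antifield number $m\ge2$. If $\nabla_{c^*}F\in I$ and $\delta F\in I^{(3)}$, then $F\in\delta\int\cR+I^{(2)}$.
\end{lemma}
\begin{prf}
Write $dF=\alpha=\int(a\,d\phi+b\,d\phi^*+e\,dc^*)$. The components have antifield numbers $m$, $m-1$ and $m-2$, and $e\in I$. The hypothesis on $\delta F$ and \eqref{Lie} give
\begin{equation}\label{hyp}
\delta b\pm Re\in I^2,\qquad\delta a\pm Lb+Te\in I^2 .
\end{equation}
These relations persist if we subtract a $\Lie_\delta$-exact form from $\alpha$. We do so three times. We use throughout that $\delta$ commutes with $R$ and $L$.

\emph{First subtraction.} Applying $\delta$ to the first relation gives $R\,\delta e\in I^3$, where $\delta e\in I^2$. By Lemma~\ref{lin}, $\delta e\in I^3$. By \eqref{K1}, $e\equiv\delta e_1$ modulo $I^2$ for some $e_1$. After subtracting $\Lie_\delta\int e_1\,dc^*$, we have $e\in I^2$. Now \eqref{hyp} gives $\delta b\in I^2$, so $b\in I$ by \eqref{K0}.

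\emph{Second subtraction.} The second relation now reads $\delta a\pm Lb\in I^2$, whence $L\,\delta b\in I^3$. By Lemma~\ref{lin}, $\delta b\equiv Rw$ modulo $I^3$ with $w\in I^2$. Applying $\delta$ gives $R\,\delta w\in I^4$, and the same lemma gives $\delta w\in I^4$. By \eqref{K1}, $w\equiv\delta w_1$ modulo $I^3$ with $w_1\in I$. Subtracting $\pm\Lie_\delta\int w_1\,dc^*$ replaces $b$ by $b-Rw_1$ and changes $e$ by an element of $I^2$. We now have $b\in I$ and $\delta b\in I^3$.

\emph{Third subtraction.} By \eqref{K1}, $b\equiv\delta b_1$ modulo $I^2$. After subtracting $\Lie_\delta\int b_1\,d\phi^*$, both $b$ and $e$ lie in $I^2$. Then $\delta a\in I^2$ by \eqref{hyp}, and $a\in I$ by \eqref{K0}.

We have shown that
$$
dF=\Lie_\delta\beta+\alpha',\qquad\alpha'\in\tint I\Omega^1,\qquad i_N\alpha'\in\tint I^2 .
$$
Contracting with $N$ and using $[\delta,N]=\delta$, we obtain
$$
mF\equiv\pm\delta\,i_N\beta\pm i_\delta\beta\ \bmod\ \tint I^2 .
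$$
Since $\delta$ takes values in $I$, we have $i_\delta\,d\beta\in\int I\Omega^1$. Cartan's formula then gives $d\,i_\delta\beta\equiv\pm\Lie_\delta\beta\equiv\pm dF$ modulo $\int I\Omega^1$. In other words, $i_\delta\beta\equiv\pm F$ modulo $I^{(2)}$. Therefore $(m\pm1)F\in\delta\int\cR+I^{(2)}$. The factor is nonzero for either sign, because $m\ge2$.
\end{prf}

The terms containing ghosts are removed by homological perturbation, keeping track of the powers of $I$.

\begin{lemma}\label{ghosts}
Let $\gh F\le1$, $QF\in I^{(3)}$ and $\delta F_0=0$. Then there is $F'\in I^{(2)}$ with $F'_0=0$ and $Q(F-F')=0$.
\end{lemma}
\begin{prf}
Let $G_k$ be the lowest nonzero term of $G=QF$. Then $k\ge1$ and $\delta G_k=0$. Euler's identity in the ghosts gives
\begin{equation}\label{Euler}
G_k=\tfrac1k\tint c^\alpha g_\alpha,\qquad g_\alpha=\nabla_{c^\alpha}G_k,\qquad\delta g_\alpha=0 .
\end{equation}
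By hypothesis, $g_\alpha\in I^2$. Expand $g_\alpha$ in monomials in the ghosts. Its coefficients are $\delta$-closed elements of $\cR$. They lie in $I^2$ if $k=1$ and in $I$ if $k=2$. If $k\ge3$, they have antifield number $k-\gh G\ge1$.

In each case Lemma~\ref{basic} gives $g_\alpha=\delta g'_\alpha$ with $g'_\alpha\in I$. For $k=1$ this uses $hI^2\subset I$, and for $k\ge2$ it holds because $g'_\alpha$ contains a ghost. Thus $G_k=\delta F'_k$ with $F'_k=\pm\frac1k\int c^\alpha g'_\alpha\in\int I^2$. Since $QF'_k\in\int I^3$, the functional $F-F'_k$ satisfies the hypotheses again, with a larger $k$. The sum of the successive corrections is the required $F'$.
\end{prf}

\begin{prf}[Proof of Theorem~\ref{main}]
By Lemma~\ref{dict}, restriction maps $\cO^c_Z$ to $\bS_Z$, and its kernel is $\cI_0$ by definition. Let $\xi\in\bS_Z$ be homogeneous, and choose $F$ as in Lemma~\ref{dict}. We may change $F$ by any element of $I^{(2)}$. By part 2 of that lemma, we still have $QF\in I^{(3)}$ after such a change. In particular, $\delta F_0=(QF)_0\in I^{(3)}$.

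If $\gh F\ge2$, then $F\in\int I^2$ and $\xi=0$. Otherwise we arrange that $\delta F_0=0$.
\begin{itemize}
\item If $\gh F=0$ or $1$, this holds automatically.
\item If $\gh F=-1$, then $\delta F_0=\int\gamma$ with $\gamma\in J^2$, by (iii). We subtract the functional given by Lemma~\ref{zero}.
\item If $\gh F\le-2$, then $\nabla_{c^*}F_0\in I$ because $X_F$ preserves $I$. By Lemma~\ref{negative}, we can make $F_0$ $\delta$-exact.
\end{itemize}
Lemma~\ref{ghosts} now gives a gauge symmetry $X_{F-F'}$ that restricts to $\xi$.
\end{prf}

\subsection{Inner and outer symmetries}

Inner fields are the restrictions of the BRST-trivial symmetries $X_{QB}$. They form an ideal in $\bS_Z$ by (i). A variational symmetry of $\cL$ is a vector field $Y$ on the jets of $\phi$ with $\int i_YE=0$.

\begin{cor}\label{outer}
Every element of $\bS_Z$ of negative ghost number is inner. In ghost number zero, the quotient of $\bS_Z$ by the inner fields is the algebra of variational symmetries of $\cL$ modulo those that have the form $R\epsilon$ on $\Sigma$.
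\end{cor}
\begin{prf}
By \eqref{Euler} and Lemma~\ref{basic}, a $\delta$-closed functional of positive degree in the ghosts and positive antifield number is $\delta$-exact. Induction on the degree in the ghosts gives two standard consequences for $\gh F\le-1$. Every $\delta$-closed $F_0$ extends to a $Q$-closed $F$, and a $Q$-closed $F$ whose term $F_0$ is $\delta$-exact is $Q$-exact.

If $\gh\xi<0$, the functional constructed in the proof of Theorem~\ref{main} has $\delta$-exact $F_0$. It is therefore $Q$-exact, and $\xi$ is inner.

If $\gh\xi=0$, then $\xi=X_F|_Z$ with $QF=0$ and $F_0=\int\phi^*_iY^i$. The field $Y$ is a variational symmetry, and every variational symmetry occurs. An inner field $\{B,\cdot\,\}$ acts on $\Sigma$ as $\pm R\,\nabla_{c^*}B$.

Conversely, suppose that $Y=R\epsilon$ on $\Sigma$. After subtracting $\pm Q\int\epsilon^\alpha c^*_\alpha$ from $F$, we may assume that $Y^i\in J$. Put $f=\phi^*_iY^i$ and $\gamma=\delta f\in J^2$. Then $\int\gamma=0$, so $F'=\int h\gamma\in I^{(2)}$ by Lemma~\ref{zero}. Moreover, $F_0-F'=\delta\int hf$. Applying Lemma~\ref{ghosts} to $F-F'$, we obtain a $Q$-closed Hamiltonian for $\xi$ whose ghost-free part is $\delta$-exact. Hence $\xi$ is inner.
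\end{prf}

\subsection{When the presymplectic current is not needed}

\begin{prop}\label{redundant}
Suppose that the fibres of $\Sigma\to\bR^n$ are star-shaped in suitable coordinates and that $R$ is injective on $\Omega^2_\Sigma$. Then {\rm(iii)} follows from {\rm(i)} and {\rm(ii)}. The condition on $R$ is vacuous for theories without gauge freedom.
\end{prop}
\begin{prf}
We use the notation of \eqref{Noether}. Integrating $\Lie_YE$ by parts gives
$$
d\gamma=g+d_H\theta,\qquad g=\bigl(\nabla_\phi\tint\gamma\bigr)\,d\phi\,d^nx,\qquad\theta\equiv i_Y\sigma\bmod J\Omega^1 .
$$
By (i), $g\in J^2\Omega^1$, so $d_Hd\theta=dg\in J\Omega^2$. The module $\Omega^2/J\Omega^2$ is induced. Hence $d\theta=d_H\beta$ on $\Sigma$ for some form $\beta$ of vertical degree $2$ and horizontal degree $n-2$. In particular, $d_Hd\beta=0$ on $\Sigma$.

We claim that on $\Sigma$ every form $\beta$ of bidegree $(p,n-p)$ with $p\ge2$ and $d_Hd\beta=0$ lies in $\operatorname{im}d+\operatorname{im}d_H$. For $p>n$ there is nothing to prove, and we use descending induction on $p$. The module $\Omega^{p+1}_\Sigma$ is a direct summand of $\Omega^p_\Sigma\otimes\Omega^1_\Sigma$. By Lemma~\ref{lin} and the hypothesis on $R$, it has no $d_H$-cohomology in degree $n-p$. Thus $d\beta=d_H\beta'$, and $d_Hd\beta'=0$. By induction, $\beta'=d\kappa'+d_H\beta''$. Then $\beta+d_H\kappa'$ is $d$-closed and hence $d$-exact, which proves the claim.

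Writing $\beta=d\kappa+d_H\beta''$, we get $d(\theta+d_H\kappa)=0$ on $\Sigma$. The vertical Poincar\'e lemma gives (iii).
\end{prf}

\subsection{Reducible theories}\label{s-red}

We now allow finitely many stages of ghosts for ghosts. The symbols $c$ and $c^*$ refer to the first stage. We keep assumption (R), with the higher antifields included among the ghost-free variables. The index $k$ now counts the total ghost number carried by the ghosts. Let $\mathfrak c$ be the ideal of all ghosts and $I$ the ideal generated by $\mathfrak c$ and $Q\cA$. Parts 2 and 3 of Lemma~\ref{basic} remain true.

Let $\cA'$ be the algebra of local functions of $z=(\phi,\phi^*,c^*)$. We define $Z$ by $\cC_Z=\cA'/(I\cap\cA')$, which agrees with the earlier definition in the irreducible case. We call $K\in\cF$ \emph{negligible} if $X_Kz\in I$, that is, if its variational derivatives with respect to $\phi^*$, $\phi$ and $c$ lie in $I$. Elements of $\int I^2$ are negligible, and so are all terms with $k\ge2$. It follows that $QK$ is negligible for every $K\in\int I$. Indeed, $Q(f\,Qg)\in I^2$, and $Q$ maps each ghost to terms with $k\ge2$.

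A field of nonnegative ghost number preserves $\mathfrak c$ and maps $z$ into $\cA'+\mathfrak c$. If it commutes with $Q$, it also preserves $I$, and so it restricts to $Z$. Hence \eqref{PB} is well defined for $B\in\int\cC_Z$ with $\gh B\ge-2$. This includes the brackets between all the generators $z$. We impose (i) for these $B$.

\begin{thm}\label{reducible}
In a reducible theory that satisfies {\rm(R)}, a symmetry $\xi$ of $Z$ of ghost number zero is the restriction of a gauge symmetry if and only if it satisfies {\rm(i)--(iii)}.
\end{thm}
\begin{prf}
Part 3 of Lemma~\ref{dict} and Lemma~\ref{zero} involve only $\phi$ and $\phi^*$, so they remain valid. Necessity follows from the former, from $i_{X_F}\omega=\pm dF$ and from \eqref{defect}.

Conversely, assume (i)--(iii). As in Lemma~\ref{dict}, condition (ii) gives a functional $F_0$ of $\phi$ and $\phi^*$ such that $X_{F_0}$ induces $\xi$ on these variables. Adding $\pm\int c^\alpha\,\xi c^*_\alpha$, with any extension of $\xi c^*_\alpha$ to $\cA'$, we obtain an $F$ such that $X_F$ induces $\xi$ on $z$. For any such $F$, put $G=QF$. Since $Qz\in(I\cap\cA')+\mathfrak c$, we have $X_Gz=[Q,X_F]z\in I$.

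Apply \eqref{defect} to the variables $z$, with $B=\int\epsilon z^a$. Condition (i) shows that $\int\epsilon\,X_Gz^a$ is negligible for all $\epsilon$. Hence the partial derivatives of $X_Gz^a$ with respect to the jets of $\phi$ and $\phi^*$ lie in $I$. The ghost-free parts of $X_G\phi^*$ and $X_Gc^*$ are $\pm\nabla_\phi G_0$ and $\pm\nabla_cG_1$. They have antifield numbers $0$ and $1$, so they depend on no other variables. Therefore both lie in $I^2$.

By (iii) and Lemma~\ref{zero}, a negligible change of $F$ removes $G_0$. The preceding paragraph applies to the new $F$. The step $k=1$ in the proof of Lemma~\ref{ghosts} then removes $G_1$, again by a negligible change. Finally, a lowest term $G_k$ with $k\ge2$ is $\delta$-closed and has antifield number $k>0$. By Euler's identity in the ghosts, weighted by ghost number, it equals $\delta F'_k$ for some $F'_k$. This correction is negligible because $k\ge2$. Iterating gives $QF=0$ without changing $\xi$.
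\end{prf}

\section{Examples}\label{s4}

\subsection{A scalar field}

Let $\cL=\frac12\phi\Box\phi-V(\phi)$, so that $L=\Box-V''(\phi)$. The surface $Z$ is given by $\Box\phi=V'(\phi)$, with $\phi^*$ unconstrained. Up to a common sign,
$$
\{B,\phi\}=0,\qquad\{B,\phi^*\}=L\,\nabla_{\phi^*}B .
$$
Let $\cD$ be the algebra of total differential operators with coefficients in $\cC_\Sigma$. Then $\Omega^1_\Sigma=\cD/\cD L$. A symmetry of $Z$ of ghost number zero has the form $\xi\phi=Y$, $\xi\phi^*=A\phi^*$, where $Y\in\cC_\Sigma$, $LY=0$ and $A\in\cD$. Substitution into (i) shows that it is Poisson if and only if
\begin{equation}\label{AL}
AL+LA^\dagger=-V'''(\phi)\,Y .
\end{equation}

Put $w_\xi=A^\dagger d\phi+dY\in\Omega^1_\Sigma$. We have $\omega_Z=d\lambda$ with $\lambda=\int\phi^*d\phi$, and $\Lie_\xi\lambda=\int\phi^*w_\xi$. The last form is annihilated by $i_N$ and has weight $1$, so it is exact only if it vanishes. Thus (ii) is equivalent to $w_\xi=0$. Adding $d(LY)=0$ to \eqref{AL} applied to $d\phi$ gives $Lw_\xi=0$. So $w_\xi$ is a local recursion operator, which maps solutions of the linearized equation to solutions. By Proposition~\ref{redundant} and Theorem~\ref{main}, we have the exact sequence
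\begin{equation}\label{rec}
0\to(\cO^c/\cI_0)^0\to\mathbb P^0\to\ker\bigl(L:\Omega^1_\Sigma\to\Omega^1_\Sigma\bigr),
\end{equation}
where $\mathbb P$ is the algebra of Poisson symmetries of $Z$ and the superscript is the ghost number.

\begin{prop}\label{scalar}
\begin{enumerate}
\item If $V=\frac12m^2\phi^2$ and $n\ge2$, then $(\cO^c/\cI_0)^0$ has infinite codimension in $\mathbb P^0$.
\item If $V'''\ne0$ on a dense set and $n\ge3$, the codimension is at most one. It equals one for $V=\phi^4$ and $n\ne4$.
\end{enumerate}
\end{prop}
\begin{prf}
1. For any operator $P$ with constant coefficients, $Y=P\phi$ and $A=0$ satisfy \eqref{AL}. The forms $w_\xi=P\,d\phi$ span an infinite-dimensional space.

2. We show that the kernel in \eqref{rec} is $\bR\,d\phi$. Let $\cB\,d\phi$ be a nonzero element of it, with $\cB\in\cD$ of minimal order $r$. The principal symbol $b(p)$ of $\cB$ is then not divisible by $p^2$. We have $L\cB=\cB'L$, where $\cB'$ has the same principal symbol.

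Apply $d$ to the coefficients of this identity, and let the result act on a second copy of $d\phi$. With $s=d\phi\otimes1$ and $t=1\otimes d\phi$, we obtain in $\Omega^1_\Sigma\otimes\Omega^1_\Sigma$
\begin{equation}\label{var}
L\bigl((d\cB)\,t\bigr)=V'''s\,\cB t-\cB'(V'''s\,t).
\end{equation}
For the filtration by total order, the associated graded module is $\cC_\Sigma[k,p]/(k^2,p^2)$. The operator $L$ acts on it as multiplication by $2k\cdot p$. This is injective, because the complex null cone is reduced and irreducible for $n\ge3$. Hence the symbol of order $r$ of the right-hand side of \eqref{var}, which is $V'''\bigl(b(p)-b(k+p)\bigr)$, is a multiple of $k\cdot p$. Setting $k=p$ gives $(1-2^r)V'''b(p)\equiv0$ modulo $p^2$. Therefore $r=0$.

Now $L(b\,d\phi)=0$ gives $\p_\mu b=0$. Then $\p_\mu db=0$, and the principal symbol shows that $db=0$. So $b$ is a constant.

For $V=\phi^4$, the pair $Y=\phi+x^\mu\p_\mu\phi$, $A=x^\mu\p_\mu+\frac n2+1$ satisfies $LY=0$ and \eqref{AL}. It has $w_\xi=(2-\frac n2)\,d\phi$.
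\end{prf}

We can now see that each condition in Definition~\ref{SZ} is needed.
\begin{itemize}
\item For the free field, $Y=0$ and $A=L$ satisfy (ii) and (iii), but not (i).
\item For the free field, $Y=\p_1\phi$ and $A=0$ satisfy (i) and (iii), but not (ii).
\item Let $n=1$ and $\cL=p\dot q$, with $(p,q)$ in the punctured plane. Define $Y$ by $i_Y\sigma=d\vartheta$, where $\vartheta$ is the polar angle, and put $F=\int\phi^*_iY^i$. Then $QF=\pm\int\dot\vartheta$ has vanishing variational derivatives. So $X_F$ commutes with $Q$, and its restriction satisfies (i) and (ii). It violates (iii), because $d\vartheta$ is not exact.
\end{itemize}

\subsection{Yang--Mills theory}

Consider Yang--Mills theory with a semisimple Lie algebra $\mathfrak g$ in dimension $n\ge3$. It satisfies (R), and $\Sigma$ has global affine coordinates~\cite[Sec.~5.1]{BBH}. The surface $Z$ is given by
$$
D^\mu F_{\mu\nu}=0,\qquad D_\mu A^{*\mu}=0,\qquad c=0 .
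$$
Up to signs, $\{\int\epsilon\,c^*,\cdot\,\}$ is the gauge transformation of $A$, $A^*$ and $c^*$ with parameter $\epsilon(x)$. The bracket of $A^*$ with itself is the linearized Yang--Mills operator. The bracket of $c^*$ with itself is the local form of the Kirillov bracket found in~\cite{GST}.

The equation $R\epsilon=D_\mu\epsilon=0$ implies $[F_{\mu\nu},\epsilon]=0$. The components $F_{\mu\nu}$ are independent coordinates on $\Sigma$, and a generic pair of elements generates $\mathfrak g$~\cite{Kur}. So $R$ is injective on every differential module that is free over $\cC_\Sigma$, in particular on $\cC_\Sigma$ and $\Omega^2_\Sigma$. By Lemma~\ref{tangent}, every gauge symmetry is tangent to $Z$. By Proposition~\ref{redundant}, condition (iii) can be dropped. Thus, in all ghost numbers, $\cO^c/\cI_0$ is the algebra of Poisson symmetries of $Z$ that are Hamiltonian for $\omega_Z=\int dA^{*\mu}\,dA_\mu$.

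\section{Conclusions}

The on-shell gauge symmetries of a regular local master action are determined by three structures on its stationary surface: the Poisson bracket, the restricted antisymplectic form and the presymplectic current. The last two are invisible in finite dimensions. In negative ghost number the resulting algebra is inner, and in ghost number zero its outer part is the algebra of global symmetries. For a scalar field, the failure of the Poisson bracket alone to characterize gauge symmetries is controlled by local recursion operators.

Our results are classical, and they assume that the original field equations are regular. For reducible theories we have treated only ghost number zero. We have not decided whether condition (iii) can be dropped for every theory with contractible $\Sigma$. The proof of Proposition~\ref{redundant} places the only possible obstruction in the horizontal cohomology of $\Omega^3_\Sigma$ in degree $n-2$. It would also be interesting to find an on-shell description of the symmetries that survive renormalization.

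\end{document}
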